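# Random rewards without a local limit theorem: universality and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Samorodnitsky proved that the total reward of many independent random walks in heavy-tailed random sceneries converges to a local time fractional stable motion. This is known for independent steps and for Gaussian steps. We prove it for every integer-valued walk with stationary ergodic steps that can be coupled to a fractional Brownian motion at a sufficient polynomial rate, and we find the sharp exponent for the failure probability of the coupling. No mixing, Markov property or local limit theorem is assumed. We also prove a version for martingales with only two moments. The limit acquires a constant factor, which we identify through a stationary environment generated by the walk. Applications include a reinforced walk and a long-memory integer-valued walk, the two kinds of model that Cohen and Samorodnitsky left for future work.

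## 1. Introduction

### 1.1 The model

Let $(V_k)_{k\in\mathbb Z}$ be a stationary ergodic integer-valued sequence. Put $S_0=0$, $S_k-S_{k-1}=V_k$ and $S_n^*=\max_{0\le k\le n}|S_k|$.

Let $(W_x)_{x\in\mathbb Z}$ be i.i.d. rewards, independent of $S$. We assume that $k^{-1/\alpha}(W_1+\dots+W_k)$ converges to a nondegenerate strictly $\alpha$-stable law with characteristic function $e^{-\psi}$, where $0<\alpha\le2$. Symmetry is not required.

Take independent copies $(S^{(i)},W^{(i)})$, one for each of $m_n$ users. For a spatial scale $a_n$, the normalized total reward is

$$Z_n(t)=\frac{a_n}{n(m_na_n)^{1/\alpha}}\sum_{i=1}^{m_n}\int_0^{nt}W^{(i)}_{S^{(i)}_{\lfloor s\rfloor}}\,ds. \tag{1}$$

All our walks satisfy an invariance principle:

**(I)** The sequence $a_n$ is regularly varying with index $H\in(0,1)$, and $S_{\lfloor n\cdot\rfloor}/a_n\Rightarrow X$ in Skorokhod space, where $X$ has a jointly continuous local time $L(y,t)$.

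Write $\Psi=\int\psi(\sum_j\theta_jL(y,t_j))\,dy$. The limit processes $Y_m$ are defined by

$$\mathbb E e^{i\sum_j\theta_jY_m(t_j)}=\begin{cases}(\mathbb Ee^{-\Psi/m})^m,&m<\infty,\\ e^{-\mathbb E\Psi},&m=\infty.\end{cases}$$

Thus $Y_1$ is the Kesten–Spitzer process. If $X$ is the fractional Brownian motion $B_H$ and the rewards are symmetric, $Y_\infty$ is a multiple of the FBM-$H$-local time fractional stable motion of [CS].

### 1.2 Previous results

Convergence to $Y_\infty$, for every sequence $m_n\to\infty$, was proved by:

- Cohen and Samorodnitsky [CS, Theorem 7.1], for centered i.i.d. steps of finite variance;
- Dombry and Guillotin-Plantard [DG1], for i.i.d. steps normally attracted to a stable law of index in $(1,2]$;
- Cohen and Dombry [CD], for integer parts of Gaussian walks, for every $H$.

As far as I know, these are the strongest results for (1). Variants of the scheme appear in [JM, Tr], and single-user theorems in [KS, Wa].

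The general criterion of [DG2] assumes $L^p$-equicontinuity of the lattice local time, and verifies it for the same two classes of walks. Local time limit theorems are also known for Markov chains and systems with quasi-compact transfer operators [BK, Br], and for linear processes with independent innovations [J]. These results use estimates at the lattice scale, which an invariance principle does not supply.

### 1.3 New results

A *Gaussian reference walk* is a centered Gaussian sequence $(G_k)_{k\ge0}$ with stationary increments and $G_0=0$, such that $a_n=(\operatorname{Var}G_n)^{1/2}>0$ is regularly varying with index $H\in(0,1)$ and

$$\operatorname{Var}(G_k\mid G_0,\dots,G_j)\ge c\,a_{k-j}^2\qquad(j<k) \tag{2}$$

for some $c>0$. The main example is $G_k=\sigma B_H(k)$; see [Pi]. Define

$$\beta_*=\begin{cases}H(1-H)(1-\alpha),&\alpha\le1,\\ H(\alpha-1),&\alpha\ge1.\end{cases}$$

**Theorem 1.** Assume one of the following.

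**(A)** There are a Gaussian reference walk $G$ and constants $\varepsilon_0>0$, $\beta>\beta_*$, $C<\infty$ such that, for each $n$, some coupling satisfies

$$\mathbb P\Big(\max_{0\le k\le n}|S_k-G_k|>n^{H-\varepsilon_0}\Big)\le Cn^{-\beta}. \tag{3}$$

Here $X=B_H$.

**(B)** The $V_k$ are martingale differences with variance $\sigma^2\in(0,\infty)$. Either $\alpha<1$, or $\alpha<2$ and $\sum_{0\le k<n}\mathbb P(S_k=0)=O(\sqrt n)$. The last bound holds whenever $\mathbb P(V_1\ne0\mid V_0,V_{-1},\dots)\ge c>0$. Here $a_n=\sigma\sqrt n$ and $X=B_{1/2}$.

**(C)** Condition (I) holds, $\mathbb ES_n^*=O(a_n)$, and for some $s>1$,

$$\mathbb E\Big|\sum_{0\le k<n}e^{iuS_k}\Big|^2\le Cn^2(1+a_n|u|)^{-s}\qquad(|u|\le\pi).$$

Then there is $\kappa\in(0,\infty)$, depending only on $\alpha$ and the law of the steps, such that

$$Z_n\Rightarrow\kappa Y_m\quad\text{in }C[0,\infty)$$

whenever $m_n\to m\in\{1,2,\dots,\infty\}$. In case (C), $\kappa=1$ and ergodicity is not needed.

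The main new cases are (A) and (B), and (B) contains [CS, Theorem 7.1]. Case (C) is close to the criterion of [DG2]. We include it to cover the walks of [DG1], and those of [CD] after a uniform random shift of the lattice that makes the steps stationary.

**Theorem 2 (sharpness).** Let $H\in(0,1)$, $\alpha\ne1$ and $0<\beta<\beta_*$. There are stationary ergodic steps satisfying (3) with $G=B_H$, and a sequence $m_n\to\infty$, such that $|Z_n(1)|\to\infty$ in probability.

We do not decide the boundary case $\beta=\beta_*$.

The constant $\kappa$ comes from a limit theorem for local times. Write

$$\ell_n(x,t)=\frac{a_n}{n}\int_0^{nt}\mathbf 1\{S_{\lfloor s\rfloor}=x\}\,ds,\qquad \langle f\rangle=\frac1{a_n}\sum_{x\in\mathbb Z}f(x).$$

For fixed positive times $t_1,\dots,t_d$, put $\vec\ell_n(x)=(\ell_n(x,t_i))_i$ and $\vec L(y)=(L(y,t_i))_i$.

**Theorem 3.** Assume (3) with any $\beta>0$, or martingale steps of finite positive variance, or (C). There is a random variable $h\ge0$ of mean one, on an auxiliary space with expectation $\bar{\mathbb E}$, such that

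$$\langle\Phi(\vec\ell_n)\rangle\Rightarrow\int\bar{\mathbb E}\,\Phi(h\vec L(y))\,dy$$

for every Lipschitz $\Phi:\mathbb R^d\to\mathbb C$ with $\Phi(0)=0$. In Theorem 1, $\kappa^\alpha=\bar{\mathbb E}h^\alpha$.

The factor cannot be dropped. For i.i.d. steps generating $d\mathbb Z$ we will find $\kappa=d^{1-1/\alpha}$. So for $\alpha\ne1$ the statements in [CS, DG1] tacitly require $d=1$.

Section 8 of [CS] proposes obtaining $H\ne1/2$ from a reinforcement mechanism, or from a stationary integer-valued sequence with slowly decaying correlations. We do both.

**Theorem 4.** Let $1/2<H<1$. The following walks satisfy (3) for every $\beta$, so Theorem 1 applies for every $\alpha\in(0,2]$.

(a) *The Hammond–Sheffield urn* [HS]. Let $\nu$ be a law on the positive integers with $\nu(j)$ regularly varying of index $-H-1/2$. Join each $k\in\mathbb Z$ to its parent $k-J_k$, where the $J_k$ are i.i.d. with law $\nu$. Give the connected components independent fair signs, and let $V_k$ be the sign of $k$. Here $\kappa=1$.

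(b) $V_k=f(\xi_k)$, where $\xi_k=B_H(k)-B_H(k-1)$ and $f$ is bounded, measurable and integer-valued, with $\mathbb Ef(\xi_1)=0\ne\mathbb E\xi_1f(\xi_1)$. Here $\kappa=1$ if $f=\operatorname{sgn}$.

### 1.4 Notation and plan

Sums over $k<n$ start at $k=0$. Let $N_I(x)=\#\{k\in I:S_k=x\}$ and $N_n=N_{[0,n)}$. We abbreviate $\ell_n(\cdot,1)$ to $\ell_n$. The norm $\|\cdot\|_p$ is that of $\ell^p(\mathbb Z)$. We use Karamata's theorem and Potter's bounds freely.

Put $\phi_r(x)=r^{-1}(1-|x|/r)_+$. For integers $r\ge1$, let $P_r$ be convolution with $\phi_r$ on $\mathbb Z$. Then $P_1$ is the identity, and $\sum_x\phi_r(x-y)=1$ for every real $y$.

The proof goes through two conditions. The first says that smoothing at a large fixed scale is nearly the same as smoothing at a small macroscopic scale.

**(M)** There are integers $r_j\to\infty$ such that, as $\delta\downarrow0$,

$$e(\delta):=\limsup_{j\to\infty}\limsup_{n\to\infty}\frac1n\mathbb E\|P_{r_j}N_n-P_{\lceil\delta a_n\rceil}N_n\|_1\to0.$$

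The second is uniform integrability. Let $\Sigma(p)=\sup_n\mathbb E\langle\ell_n^p\rangle$.

**(U)** As $M\to\infty$, $\sup_n\mathbb E\langle\ell_n^\alpha\mathbf 1\{\ell_n\notin[1/M,M]\}\rangle\to0$. If $\alpha=1$, we also require $\Sigma(p)<\infty$ for all $p$ near $1$.

Since $\langle\ell_n\rangle=1$, the set $\{p>0:\Sigma(p)<\infty\}$ is an interval containing $1$. Condition (U) implies that it contains $\alpha$, and (U) holds if $\alpha$ is in its interior. If $R_n$ is the number of sites visited before time $n$, Hölder's inequality gives

$$\langle\ell_n^p\rangle\le(R_n/a_n)^{1-p}\quad(0<p<1),\qquad R_n\le\min(n,2S_n^*+1). \tag{4}$$

Section 2 derives the limit in Theorem 3 from (I) and (M). Section 3 derives Theorem 1 from (I), (M) and (U). Sections 4 and 5 verify these conditions.

The main idea is in Section 4. One coupling says nothing about spatial scales below $n^{H-\varepsilon_0}$. By stationarity, however, every shorter block of time has its own coupling. Using all block lengths controls every spatial scale down to a constant, and ergodic theory handles the rest.

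## 2. The environment generated by the walk

Assume (I) and (M). Realize the steps on $\Omega=\mathbb Z^{\mathbb Z}$ with shift $T$. The map

$$\hat T(\omega,x)=(T\omega,\,x-V_1(\omega))$$

is invertible and preserves the product $\mu$ of $\mathbb P$ with counting measure. Let $\mathcal I$ be its invariant $\sigma$-field.

For $F\in L^1(\mu)$, write $F_n=\sum_{k<n}F\circ\hat T^k$, and let $\pi[F]$ be the restriction of the signed measure $F\mu$ to $\mathcal I$. We use the classical identity

$$\lim_n n^{-1}\|F_n\|_{L^1(\mu)}=\|\pi[F]\|_{TV}. \tag{5}$$

For the lower bound, note that $\int F_ng\,d\mu=n\int Fg\,d\mu$ for bounded invariant $g$. For the upper bound, the bounded invariant functions form the annihilator of $\{u-u\circ\hat T:u\in L^1(\mu)\}$. By Hahn–Banach, $\|\pi[F]\|_{TV}$ is the distance from $F$ to this subspace. The sums of an element of the subspace telescope, so they are bounded in $L^1$. This proves (5).

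**Construction of $h$.** For $F(\omega,x)=\phi_r(x)$ we have $F_n=P_rN_n$, and $\pi_r:=\pi[\phi_r]$ is a probability measure. By (5) and (M),

$$\limsup_{j,k\to\infty}\|\pi_{r_j}-\pi_{r_k}\|_{TV}\le2e(\delta)$$

for every $\delta$. Hence $\pi_{r_j}$ converges in total variation to a probability $\bar\pi$ on $\mathcal I$.

The translation $\tau(\omega,x)=(\omega,x+1)$ commutes with $\hat T$, so it acts on $\mathcal I$. It preserves $\bar\pi$, because $\|\phi_r(\cdot+1)-\phi_r\|_1=2/r$.

A $\tau$-invariant set $B\in\mathcal I$ has the form $B_0\times\mathbb Z$ with $B_0$ invariant under $T$. Then $\bar\pi(B)=\mathbb P(B_0)\in\{0,1\}$, so $\tau$ is ergodic for $\bar\pi$. Taking $B=\bigcup_k\tau^kA$ also shows that $\bar\pi(A)=0$ implies $\mu(A)=0$. We may therefore define

$$h=\frac{d\pi_1}{d\bar\pi}.$$

Let $\bar{\mathbb E}$ denote integration against $\bar\pi$, so that $\bar{\mathbb E}h=1$. We also view $h(x)=h(\omega,x)$ as a random field on $\Omega$. Birkhoff's theorem for $\tau$ shows that, if $\bar{\mathbb E}|f(h)|<\infty$, then

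$$\frac1R\sum_{x=1}^Rf(h(\pm x))\to\bar{\mathbb E}f(h)\qquad\mathbb P\text{-a.s.} \tag{6}$$

Put $h_K=\min(h,K)$ and apply (5) to $F=\phi_1-h_K\phi_{r_j}$. Since $h_K$ is invariant, $F_n=N_n-h_KP_{r_j}N_n$ and $\pi[F]=h\bar\pi-h_K\pi_{r_j}$. Letting $j\to\infty$ gives

$$\limsup_n\frac1n\mathbb E\|N_n-h_KP_{\lceil\delta a_n\rceil}N_n\|_1\le\bar{\mathbb E}(h-K)_++Ke(\delta). \tag{7}$$

**The limit in Theorem 3.** Let $n_i=\lfloor nt_i\rfloor$ and

$$u_n(y)=\Big(\frac{a_n}{n}P_{\lceil\delta a_{n_i}\rceil}N_{n_i}(\lfloor a_ny\rfloor)\Big)_{i\le d}.$$

By (I), Skorokhod representation and bounded convergence, $u_n$ converges in law in $L^1(\mathbb R;\mathbb R^d)$ to

$$u^\delta(y)=\Big(\int_0^{t_i}\phi_{\delta t_i^H}(y-X_s)\,ds\Big)_{i\le d}.$$

By the occupation formula, $\mathbb E\int|u^\delta-\vec L|\,dy\to0$ as $\delta\downarrow0$.

On $L^1(\mathbb R;\mathbb R^d)$ define

$$\Gamma_n(u)=\int\Phi\big(h_K(\lfloor a_ny\rfloor)u(y)\big)\,dy,\qquad\Gamma(u)=\int\bar{\mathbb E}\Phi(h_Ku(y))\,dy.$$

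These functionals have a common Lipschitz constant. By (6), almost surely $\Gamma_n\to\Gamma$ on a countable dense set of step functions, and hence uniformly on compact sets. Since $(u_n)$ is tight, $\Gamma_n(u_n)-\Gamma(u_n)\to0$ in probability. Thus $\Gamma_n(u_n)\Rightarrow\Gamma(u^\delta)$.

By (7),

$$\limsup_n\mathbb E|\langle\Phi(\vec\ell_n)\rangle-\Gamma_n(u_n)|\le C\big(\bar{\mathbb E}(h-K)_++Ke(\delta)\big).$$

Let $\delta\downarrow0$ and then $K\to\infty$. This gives the limit in Theorem 3. ∎

## 3. From local times to rewards

Assume (I), (M) and (U), and set $\kappa^\alpha=\bar{\mathbb E}h^\alpha>0$. We work on $[0,1]$. The argument on any bounded interval is the same, by regular variation. The characteristic function computation follows [KS, DG1].

**Lemma 5.** Let $g:\mathbb R^d\to\mathbb R$ be Lipschitz and positively homogeneous of degree one, and let $U_n=g(\vec\ell_n)$. Let $f$ be $\psi$ or $|\cdot|^\alpha$. Then $\kappa<\infty$, and the variables $\langle f(U_n)\rangle$ are uniformly integrable and converge in law to $\kappa^\alpha\int f(g(\vec L))\,dy$.

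*Proof.* We have $|U_n|\le C\ell_n$ and $\langle\mathbf 1\{\ell_n\ge1/K\}\rangle\le K$. For $M>CK$, therefore,

$$\mathbb E\langle|U_n|^\alpha\mathbf 1\{|U_n|\notin[1/M,M]\}\rangle\le C^\alpha\mathbb E\langle\ell_n^\alpha\mathbf 1\{\ell_n\notin[1/K,K]\}\rangle+KM^{-\alpha}. \tag{8}$$

By (U), the left side tends to zero as $M\to\infty$, uniformly in $n$.

Choose Lipschitz cutoffs $0\le\chi_M\le1$, increasing in $M$, equal to $1$ on $[1/M,M]$ and supported in $[1/(2M),2M]$. Theorem 3 applies to $\Phi_M=f(g)\chi_M(|g|)$, and $|\langle\Phi_M(\vec\ell_n)\rangle|$ is bounded by a constant depending on $M$.

Take first $U_n=\ell_n$ and $f=|\cdot|^\alpha$. Bounded convergence in $n$ and monotone convergence in $M$ give

$$\kappa^\alpha\,\mathbb E\int L(y,1)^\alpha\,dy\le\Sigma(\alpha)<\infty.$$

This lets us remove the cutoff in the limit by dominated convergence, while (8) removes it before the limit. Finally, $f(g(hv))=h^\alpha f(g(v))$. ∎

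Put $b_n=(m_na_n)^{1/\alpha}$ and $\hat w(u)=\mathbb Ee^{iuW_0}$. Then $Z_n(t)=b_n^{-1}\sum_{i,x}\ell_n^{(i)}(x,t)W^{(i)}_x$. We use these standard consequences of normal attraction [F, Ch. XVII]:

- $|\hat w(u)-e^{-\psi(u)}|\le|u|^\alpha\epsilon(u)$, where $\epsilon$ is bounded and tends to $0$ at $0$;
- $\mathbb P(|W_0|>u)\le Cu^{-\alpha}$;
- if $\alpha=1$, then $\sup_u|\mathbb EW_0\mathbf 1\{|W_0|\le u\}|<\infty$.

**Finite-dimensional distributions.** Let $U_n=\sum_j\theta_j\ell_n(\cdot,t_j)$ and $\Psi_n=\langle\psi(U_n)\rangle$. Conditioning on the walks gives

$$\mathbb Ee^{i\sum_j\theta_jZ_n(t_j)}=\Big(\mathbb E\prod_x\hat w(U_n(x)/b_n)\Big)^{m_n}.$$

This differs from $(\mathbb Ee^{-\Psi_n/m_n})^{m_n}$ by at most $\mathbb E\langle|U_n|^\alpha\epsilon(U_n/b_n)\rangle$, which tends to zero by (8).

By Lemma 5, $\Psi_n\Rightarrow\kappa^\alpha\Psi$. This settles the case $m<\infty$. If $m=\infty$, uniform integrability and $\operatorname{Re}\Psi_n\ge0$ give $m_n(1-\mathbb Ee^{-\Psi_n/m_n})\to\kappa^\alpha\mathbb E\Psi$, as required.

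**Two estimates for tightness.** Let $c(x)$ be finitely supported coefficients depending on the walk. The bound $|1-\hat w(u)|\le C|u|^\alpha$ and the truncation inequality for characteristic functions give

$$\mathbb P\Big(\Big|b_n^{-1}\sum_{i,x}c^{(i)}(x)W^{(i)}_x\Big|>\lambda\Big)\le C\lambda^{-\alpha}\mathbb E\langle|c|^\alpha\rangle. \tag{9}$$

For $\alpha<1$ this also holds with $|W|$ in place of $W$, since $\mathbb E\min(2,|uW_0|)\le C|u|^\alpha$.

For $s<t$, write $\Delta\ell=\ell_n(\cdot,t)-\ell_n(\cdot,s)$. If $p>1$ and $\Sigma(p)<\infty$, then

$$\mathbb E\langle(\Delta\ell)^p\rangle\le C(t-s)^{1+(p-1)(1-H)/2}. \tag{10}$$

Indeed, if $n(t-s)\ge1$, cover $[ns,nt]$ by $k\le3n(t-s)$ unit intervals, with $k\le n$. By stationarity the left side is at most $C(k/n)\,(ka_n/(na_k))^{p-1}$, and Potter's bound applies. If $n(t-s)<1$, it is at most $a_n^{p-1}(t-s)^p$, and $a_n\le C(t-s)^{-(1+H)/2}$.

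**Tightness for $\alpha>1$.** Combine (9) and (10) with $p=\alpha$, and apply the Kolmogorov–Chentsov criterion [Bi, Theorem 12.3].

**Tightness for $\alpha<1$.** Let $c_k(x)$ be the largest increment of $\ell_n(x,\cdot)$ over the intervals $[(j-1)/k,j/k]$, $1\le j\le k$. The modulus of continuity of $Z_n$ at $1/k$ is at most $2b_n^{-1}\sum_{i,x}c_k^{(i)}(x)|W_x^{(i)}|$. By Lemma 5,

$$\lim_n\mathbb E\langle c_k^\alpha\rangle=\kappa^\alpha\,\mathbb E\int\max_{j\le k}\big(L(y,\tfrac jk)-L(y,\tfrac{j-1}k)\big)^\alpha\,dy.$$

This tends to zero as $k\to\infty$, by dominated convergence. Now apply (9).

**Tightness for $\alpha=1$.** Choose $\rho\in(0,1)$ with $\Sigma(1\pm\rho)<\infty$. At each visited site, delete the reward $W_x^{(i)}$ if $|W_x^{(i)}|>Kb_n\ell_n^{(i)}(x,1)^{\rho-1}$. The probability of any deletion is at most $C\Sigma(1-\rho)/K$.

Given the walks, the mean of the truncated process is Lipschitz in $t$ with a deterministic constant, because truncated means are bounded. The centered part has increments with second moment at most

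$$CK\,\mathbb E\langle\ell_n^{\rho-1}(\Delta\ell)^2\rangle\le CK\,\mathbb E\langle(\Delta\ell)^{1+\rho}\rangle.$$

It is tight by (10). Since $K$ is arbitrary, $(Z_n)$ is tight.

We have shown that (I), (M) and (U) imply $Z_n\Rightarrow\kappa Y_m$. ∎

## 4. Case (A): from couplings to the lattice scale

Assume (3) with some $\beta>0$. Let $\mathcal C_n$ be the event that the coupling at horizon $n$ succeeds.

The standard Gaussian invariance principle gives $G_{\lfloor n\cdot\rfloor}/a_n\Rightarrow B_H$ (see [Ta]), and hence (I). Dudley's bound and Gaussian concentration give $\mathbb P(G_n^*>ta_n)\le Ce^{-ct^2}$, where $G_n^*=\max_{k\le n}|G_k|$.

We will prove (M), and also

$$\Sigma(p)<\infty\quad\text{for all }p>0\text{ with }\ 1-\frac{\beta}{H(1-H)}<p<1+\frac\beta H. \tag{11}$$

If $\beta>\beta_*$, this open interval contains $\alpha$, so (U) follows.

### 4.1 A Gaussian estimate

Put $\theta=1-H$, so that $H(1+\theta)<1$.

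**Lemma 6.** For integers $1\le r\le R$ and $x\in\mathbb Z$, let

$$D(x)=\sum_{k<n}(\phi_r-\phi_R)(x-G_k),\qquad b=\frac n{a_n}\Big(\frac R{a_n}\Big)^{\theta/2}.$$

Then $\mathbb P(|D(x)|>tb)\le Ce^{-ct}$, uniformly in $n,r,R,x$.

*Proof.* Let $f_k=(\phi_r-\phi_R)(x-G_k)$, and let $\mathbb E_j$ denote conditioning on $G_0,\dots,G_j$. By (2), for $k>j$ the conditional density of $G_k$ is bounded by $C/a_{k-j}$, and its derivative by $C/a_{k-j}^2$.

The function $\phi_r-\phi_R$ has integral zero, $L^1$-norm at most $2$, and support in $[-R,R]$. Hence

$$|f_k|\le1,\qquad\mathbb E_j|f_k|\le\frac C{a_{k-j}},\qquad|\mathbb E_jf_k|\le C\min\Big(\frac1{a_{k-j}},\frac R{a_{k-j}^2}\Big)\le\frac{CR^\theta}{a_{k-j}^{1+\theta}}.$$

For $D_j=\sum_{j<k<n}f_k$, Karamata's theorem now gives

$$\mathbb E_jD_j^2\le\sum_{j<k<n}\mathbb E_j\big[|f_k|(1+2|\mathbb E_kD_k|)\big]\le C\frac n{a_n}\cdot\frac{nR^\theta}{a_n^{1+\theta}}=Cb^2.$$

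Since $b$ is bounded below, a constant multiple $B$ of $b$ bounds both $|f_k|$ and $\mathbb E_j|D_j|$. The latter bound also holds at stopping times.

We finish with the John–Nirenberg argument. Let $\tau_0=0$. Let $\tau_{i+1}$ be the first $k\in(\tau_i,n)$ with $|\sum_{\tau_i<l\le k}f_l|>4B$, or $\infty$ if there is none. The sum stopped at $\tau_{i+1}\wedge(n-1)$ has conditional absolute mean at most $2B$. So $\mathbb P(\tau_i<\infty)\le2^{-i}$. On $\{\tau_i=\infty\}$ we have $|D(x)|\le B+5Bi$. ∎

### 4.2 Good blocks

Set

$$\eta=\tfrac14\min(\varepsilon_0,H),\qquad\gamma=\eta\theta/5,\qquad r_j=\lceil2^{(H-\eta)j}\rceil.$$

For $j\ge1$, call a time interval $I$ of length $2^j$ *good* if

$$\operatorname{diam}\{S_k:k\in I\}\le2^{(H+\gamma)j}\quad\text{and}\quad\|(P_{r_{j-1}}-P_{r_j})N_I\|_\infty\le2^{(1-H-2\gamma)j}. \tag{12}$$

We claim that

$$\mathbb P(I\text{ is not good})\le C2^{-\beta j}. \tag{13}$$

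By stationarity take $I=[0,n)$ with $n=2^j$ large. Outside an event of probability $O(n^{-\beta})$, both $\mathcal C_n$ and $G_n^*\le n^{H+\gamma}/4$ hold. This gives the diameter bound.

Since $\phi_r$ is $r^{-2}$-Lipschitz, replacing $S$ by $G$ changes the function in (12) by at most $Cn^{1-H-\varepsilon_0+2\eta}=o(n^{1-H-2\gamma})$. In Lemma 6, with $r=r_{j-1}$ and $R=r_j$, we have $b=n^{1-H-5\gamma/2+o(1)}$. A union bound over the $O(n^{H+\gamma})$ relevant sites proves (13).

### 4.3 Proof of (M)

For a good block, the function in (12) is supported on $O(2^{(H+\gamma)j})$ sites, so its $\ell^1$-norm is $O(2^{(1-\gamma)j})$. For an arbitrary interval $I$, this norm is at most $2|I|$. Split $[0,n)$ into blocks of length $2^j$ and a remainder. By (13),

$$\frac1n\mathbb E\|(P_{r_{j-1}}-P_{r_j})N_n\|_1\le C(2^{-\gamma j}+2^{-\beta j})+2^{j+1}/n.$$

Choose $J$ with $2^J\le n/\log n<2^{J+1}$. Summing over scales gives

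$$\frac1n\mathbb E\|(P_{r_j}-P_{r_J})N_n\|_1\le C(2^{-\gamma j}+2^{-\beta j})+\frac C{\log n}. \tag{14}$$

It remains to compare $r_J=n^{H-\eta+o(1)}$ with $R=\lceil\delta a_n\rceil$. We have $\sum_x|\phi_r(x-y)-\phi_r(x-y')|\le C|y-y'|/r$. So replacing $S$ by $G$ in $(P_{r_J}-P_R)N_n$ costs, in expected $\ell^1$-norm, at most

$$Cn\big(n^{H-\varepsilon_0}/r_J+n^{-\beta}\big)=o(n).$$

For the resulting function $D$, and for $K\ge1\ge\delta$, Lemma 6 gives

$$\limsup_n\frac1n\mathbb E\|D\|_1\le CK\delta^{\theta/2}+2\sup_n\mathbb P(G_n^*>Ka_n).$$

Take $K=\delta^{-\theta/4}$. Together with (14), this proves (M).

### 4.4 Proof of (11) for $p>1$

We classify times by their largest bad scale. This is in the spirit of large-scale regularity arguments in homogenization [AL, AS].

By monotonicity we may take $n=2^J$. For $1\le j\le J$, let $E_j$ be the set of times in $[0,n)$ whose dyadic blocks of lengths $2^j,\dots,2^J$ are all good. Put $E_0=\varnothing$ and $E_{J+1}=[0,n)$. These sets increase with $j$. Write $N^j=N_{E_j}$.

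**Step 1: a deterministic recursion.** For $1\le j\le J$, the set $E_j$ is a union of good blocks of length $2^j$. Let $A_j(x)$ count those that visit $(x-r_j,x+r_j)$. By (12),

$$P_{r_{j-1}}N^j\le P_{r_j}N^j+2^{(1-H-2\gamma)j}A_j.$$

Each counted block spends all its time within distance $d_j=r_j+2^{(H+\gamma)j}$ of $x$. Therefore

$$A_j(x)\le2^{-j}\sum_{|y-x|\le d_j}N^j(y)\le2^{-j}\sum_{|y-x|\le d_j+r_j}P_{r_j}N^j(y).$$

For every $q\ge1$, Young's inequality and $N^j\le N^{j+1}$ now give

$$\|P_{r_{j-1}}N^j\|_q\le(1+C2^{-\gamma j})\|P_{r_j}N^{j+1}\|_q.$$

The product of these factors is finite. Hence

$$\|P_{r_j}N^{j+1}\|_q\le C\|P_{r_J}N_n\|_q\qquad(0\le j\le J). \tag{15}$$

**Step 2: the largest scale.** For a random function $f\ge0$, define

$$[f]_q=\big(\mathbb E\,\mathbf 1_{\mathcal C_n}\langle(a_nf/n)^q\rangle\big)^{1/q}.$$

On $\mathcal C_n$ we have $|S_k-G_k|\le r_J$, and so $\phi_{r_J}(x-S_k)\le9\phi_{3r_J}(x-G_k)$. For integer $q$, expand the $q$th power, order the times and condition successively using (2). This gives

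$$\sum_x\mathbb E\Big(\sum_{k<n}\phi_{3r_J}(x-G_k)\Big)^q\le q!\,n\Big(1+C\sum_{l=1}^n\frac1{a_l}\Big)^{q-1}\le C_q\,n\Big(\frac n{a_n}\Big)^{q-1}.$$

With (15), we obtain $[P_{r_j}N^{j+1}]_q\le C_q$.

**Step 3: summing over bad scales.** Let $F_j=N^{j+1}-N^j\ge0$, so that $N_n=\sum_{j=0}^JF_j$. For $j\ge1$, a time in $E_{j+1}\setminus E_j$ lies in a bad block of length $2^j$. By (13) and Step 2,

$$[P_{r_j}F_j]_1\le C2^{-\beta j},\qquad[P_{r_j}F_j]_q\le C_q.$$

These bounds also hold for $j=0$.

For $f\ge0$ we have $(P_rf)^p\ge\phi_r^p*f^p$, and $\sum_x\phi_r(x)^p\ge(2r)^{1-p}$. Thus $\|f\|_p\le(2r)^{1-1/p}\|P_rf\|_p$.

Take $q>p$ and define $\vartheta$ by $1/p=\vartheta+(1-\vartheta)/q$. Interpolation gives

$$[F_j]_p\le C_q\,2^{j(H(1-1/p)-\beta\vartheta)}.$$

As $q\to\infty$, $\vartheta\to1/p$. Since $\beta>H(p-1)$, the exponent is negative for large $q$. Summing over $j$ gives $[N_n]_p\le C$.

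Finally, $\langle\ell_n^p\rangle\le a_n^{p-1}$ always. So the complement of $\mathcal C_n$ contributes at most $Cn^{-\beta}a_n^{p-1}$, which tends to zero. Hence $\Sigma(p)<\infty$.

### 4.5 Proof of (11) for $p<1$

For $u\ge a_n$, use the coupling at the longer horizon $n'=\max(n,\lceil u^{1/H}\rceil)$. On $\mathcal C_{n'}$ its error is $O(u)$. So for a suitable constant $C_1$,

$$\mathbb P(R_n>C_1u)\le\mathbb P(G_n^*>u)+C(n')^{-\beta}\le Ca_n/u+Cu^{-\beta/H}.$$

Since $R_n\le n$, integration gives, for large $n$,

$$\mathbb ER_n^{1-p}\le Ca_n^{1-p}+C\big(a_n^{1-p-\beta/H}+n^{1-p-\beta/H}\big)\log n.$$

This is $O(a_n^{1-p})$ when $\beta>H(1-H)(1-p)$. By (4), $\Sigma(p)<\infty$. This completes case (A). ∎

## 5. Cases (B) and (C)

### 5.1 Martingales

Condition (I) is the Billingsley–Ibragimov theorem [Bi, Theorem 23.1]. For (M) we use a discrete Tanaka formula. With $\operatorname{sgn}0=0$, put

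$$g(\omega,x)=|x-V_1|-|x|+V_1\operatorname{sgn}x.$$

This equals $|V_1|$ at $x=0$, equals $2|V_1-x|$ strictly between $0$ and $V_1$, and vanishes elsewhere. So $g\ge0$ and $\sum_xg=V_1^2$. Its sums along $\hat T$ are

$$\Lambda_n(x)=|x-S_n|-|x|+M_n(x),\qquad M_n(x)=\sum_{k<n}V_{k+1}\operatorname{sgn}(x-S_k).$$

By orthogonality of martingale increments, $\mathbb E\|M_n(\cdot+z)-M_n\|_2^2\le4|z|n\sigma^2$. Also, $\Lambda_n$ is supported in $[-S_n^*,S_n^*]$, and $\mathbb ES_n^*\le2\sigma\sqrt n$ by Doob's inequality. Cauchy–Schwarz gives

$$\mathbb E\|\Lambda_n(\cdot+z)-\Lambda_n\|_1\le C\big(|z|\sqrt n+|z|^{1/2}n^{3/4}\big).$$

Consequently, for $\delta\le1$ and $r\le\lceil\delta a_n\rceil$,

$$\mathbb E\|P_r\Lambda_n-\Lambda_n\|_1\le Cn\sqrt\delta. \tag{16}$$

Let $D_n=\Lambda_n-\sigma^2N_n$. Splitting time into blocks of length $k$ gives

$$\frac1n\mathbb E\|P_rD_n\|_1\le\frac1k\mathbb E\|P_rD_k\|_1+\frac{2\sigma^2k}n.$$

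For finitely supported $f$, $\|P_rf\|_1\to|\sum_xf(x)|$ as $r\to\infty$. So the first term on the right tends to $\mathbb E|k^{-1}\sum_{i=1}^kV_i^2-\sigma^2|$, which is small for large $k$ by the ergodic theorem. Thus $n^{-1}\mathbb E\|P_rD_n\|_1\to0$ as $r,n\to\infty$ jointly. With (16), this proves (M) for $r_j=j$.

By (4), $\Sigma(p)<\infty$ for $p\le1$. Moreover,

$$\mathbb E\|N_n\|_2^2\le2n\sum_{k<n}\mathbb P(S_k=0),$$

so the return bound in (B) gives $\Sigma(2)<\infty$. This proves (U).

Finally, if $\mathbb P(V_1\ne0\mid V_0,V_{-1},\dots)\ge c$, then

$$c\sum_{k<n}\mathbb P(S_k=0)\le\mathbb E\Lambda_n(0)=\mathbb E|S_n|\le\sigma\sqrt n.$$

This completes case (B). ∎

### 5.2 The Fourier condition

For $r\le\lceil\delta a_n\rceil$, the Fourier multiplier of $P_1-P_r$ is bounded by $\min(2,\delta a_n|u|)$. Parseval's identity and (C) give $\Sigma(2)<\infty$ and

$$\mathbb E\|N_n-P_rN_n\|_2^2\le\epsilon(\delta)n^2/a_n,\qquad\epsilon(\delta)=C\int_{\mathbb R}\frac{\min(2,\delta|v|)^2}{(1+|v|)^s}\,dv.$$

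Here $\epsilon(\delta)\to0$ as $\delta\downarrow0$. Since $\mathbb ES_n^*=O(a_n)$, Cauchy–Schwarz gives $\mathbb E\|N_n-P_rN_n\|_1\le Cn\sqrt{\epsilon(\delta)}$.

This proves (M). By (5) it also gives $\pi_r=\pi_1$ for all $r$, so $h=1$. Ergodicity was used only for (6), which is now trivial.

Condition (U) follows for $\alpha<2$ from (4) and $\Sigma(2)<\infty$. For $\alpha=2$, note that $P_{\lceil\delta a_n\rceil}\ell_n\le1/\delta$. Hence $\mathbb E\langle\ell_n^2\mathbf 1\{\ell_n>2/\delta\}\rangle\le4\epsilon(\delta)$, which gives (U). Theorems 1 and 3 are proved. ∎

**The earlier models satisfy (C) with $s=1/H$.** For both, (I) and the bound on $\mathbb ES_n^*$ are standard.

- Suppose the steps are i.i.d., generate $\mathbb Z$, and are normally attracted to a strictly stable law of index $1/H\in(1,2]$. Then $|1-\mathbb Ee^{iuV_1}|\ge c|u|^{1/H}$ on $[-\pi,\pi]$.
- Suppose $S_k=\lfloor G_k+U\rfloor$, with $U$ independent and uniform on $[0,1)$, and $G$ any centered Gaussian walk with stationary increments and $\operatorname{Var}G_n\sim n^{2H}$. Then $\mathbb P(S_k=x)=\mathbb E\phi_1(x-G_k)$. Poisson summation gives $|\mathbb Ee^{iuS_k}|\le e^{-u^2\operatorname{Var}G_k/2}$ on $[-\pi,\pi]$.

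In both cases the second moment in (C) is at most $\min(n^2,Cn|u|^{-1/H})$.

## 6. Sharpness: proof of Theorem 2

Fix $\beta<\beta'<\beta_*$. Let $\tilde S_k=\lfloor B_H(k)+U\rfloor$ for $k\in\mathbb Z$, where $B_H$ is two-sided and $U$ is independent and uniform on $[0,1)$.

The steps of $\tilde S$ are a factor of the measure-preserving system that shifts the Gaussian increments and sends $U$ to $U+B_H(1)$ modulo $1$. This system is mixing. To see this, test on functions $e^{2\pi ipU+i\zeta}$, with $p\in\mathbb Z$ and $\zeta$ a finite linear combination of increments. Different values of $p$ are orthogonal. For equal $p\ne0$, correlations vanish at large lags because $\operatorname{Var}B_H(k)\to\infty$. For $p=0$, use that fractional Gaussian noise is mixing.

Take an independent stationary renewal process on $\mathbb Z$ whose gap law is proportional to $j^{-2-\beta'}$, $j\ge1$. Let $\rho(k)$ be the last renewal at or before $k$, and let $\lambda(k)$ be the length of the gap starting there. Then

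$$\mathbb P(\lambda(0)>u)\asymp\mathbb P(\text{no renewal in }(0,u])\asymp u^{-\beta'}.$$

Define $S_k=S'_k-S'_0$, where

$$S'_k=\begin{cases}\tilde S_{\rho(k)},&\alpha>1,\\ \tilde S_{\rho(k)}+\big((k-\rho(k))\bmod\lceil\lambda(k)^H\rceil\big),&\alpha<1.\end{cases}$$

So during each gap the walk either stands still or repeatedly sweeps an interval. Its steps are stationary and ergodic, being a factor of the product of a mixing system and an ergodic one.

**The coupling.** Let $u=n^{1-\epsilon}$. A gap longer than $u$ that meets $[0,n]$ contains one of $O(n^\epsilon)$ fixed points. The probability of such a gap is $O(n^{\epsilon-\beta'(1-\epsilon)})$, which is $O(n^{-\beta})$ for small $\epsilon$. If there is no such gap,

$$\max_{0\le k\le n}|S_k-B_H(k)|\le Cu^H+2\max_{|i|,|j|\le n,\ |i-j|\le u}|B_H(i)-B_H(j)|.$$

A Gaussian union bound gives (3) with $\varepsilon_0=\epsilon H/2$ and $a_n=n^H$.

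**Divergence.** If $\alpha>1$ and there is no renewal in $(0,n]$, the walk stays at one site. Hence

$$\mathbb E\langle\ell_n^\alpha\rangle\ge cn^{H(\alpha-1)-\beta'}\to\infty.$$

If $\alpha<1$ and there is no renewal in $(0,\lceil n^{1/H}\rceil]$, then $S_0,\dots,S_{n-1}$ are distinct. Hence

$$\mathbb E\langle\ell_n^\alpha\rangle\ge cn^{(1-H)(1-\alpha)-\beta'/H}\to\infty.$$

For fixed $n$, let the number of users tend to infinity. The characteristic function of $Z_n(1)$ then tends to $\exp(-\psi(\cdot)\mathbb E\langle\ell_n^\alpha\rangle)$. These stable laws have scales tending to infinity. Choosing $m_n$ large enough therefore gives $|Z_n(1)|\to\infty$ in probability. ∎

## 7. Identifying the constant

**Proposition 7.** Assume (I) and (M).

(a) If the steps are i.i.d. and generate $d\mathbb Z$, then $\kappa=d^{1-1/\alpha}$.

(b) Suppose that, with positive probability, the conditional law of $V_1$ given $(V_k)_{k\ne1}$ charges both $v$ and $v'$. If $|v-v'|=1$, or if $|v-v'|=2$ and all steps are odd, then $h=1$ and $\kappa=1$.

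*Proof.* Write $\mathbf h=(h(x))_{x\in\mathbb Z}$. Invariance under $\hat T$ says that

$$\mathbf h\circ T=\mathbf h(\cdot+V_1). \tag{17}$$

We first show that the walk is recurrent. Counting last visits gives, once $a_n/n\le\epsilon$,

$$\mathbb P(S_k\ne0\text{ for all }k\ge1)\le\mathbb ER_n/n\le\mathbb E\langle\min(\ell_n,\epsilon)\rangle.$$

By Section 2, the right side tends to $\mathbb E\int\bar{\mathbb E}\min(hL(y,1),\epsilon)\,dy$. This vanishes as $\epsilon\downarrow0$.

So the first-return map of $\hat T$ to $\Omega\times\{0\}$ is an invertible map preserving $\mathbb P$. The excursions of $S$ from zero form a two-sided stationary sequence, and by (17) $\mathbf h$ is a shift-invariant function of it. Such a function is measurable, up to null sets, with respect to either half of the sequence. Hence $\mathbf h$ is a function of $(V_k)_{k\le0}$, and also a function of $(V_k)_{k\ge1}$.

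(a) Here $\mathbf h$ is independent of itself, hence deterministic. It is $d$-periodic by (17). The set $\{x\notin d\mathbb Z\}$ is invariant up to null sets and has $\pi_1$-measure zero, so $h$ vanishes on it. By (6), $h$ has spatial mean one. Thus $h=d\,\mathbf 1_{d\mathbb Z}$ and $\bar{\mathbb E}h^\alpha=d^{\alpha-1}$.

(b) Both $\mathbf h$ and $\mathbf h\circ T$ are determined by $(V_k)_{k\ne1}$. By (17), $\mathbf h$ has period $|v-v'|$ with positive probability. This event is $T$-invariant, so it has probability one.

If the period is $1$, then $h=1$ by (6). If it is $2$, then (6) gives $h(0)+h(1)=2$. Since the steps are odd, $h(0)\circ T=h(1)$, and so $\mathbb Eh(0)=1$. But $\mathbb Eh(0)=\int h\,d\pi_1=\bar{\mathbb E}h^2$. Thus $\bar{\mathbb E}h^2=(\bar{\mathbb E}h)^2$ and $h=1$. ∎

## 8. Proof of Theorem 4

Below, "with overwhelming probability" means with probability $1-O(n^{-\beta})$ for every $\beta$.

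### 8.1 The reinforced walk

Let $\mathcal F_k=\sigma(V_j:j\le k)$. By [HS, Propositions 1 and 2], the law of $V$ is an extremal Gibbs measure, so $\bigcap_k\mathcal F_k$ is trivial. In particular $V$ is ergodic. Also $V_k=V_{k-J_k}$, and $(J_i)_{i>k}$ is independent of $\mathcal F_k$.

Let $q_j$ be the probability that the ancestral line of $j$ contains $0$, with $q_0=1$ and $q_j=0$ for $j<0$. Doney's renewal theorem [Do] applies to aperiodic laws whose tail $\nu(j,\infty)$ is regularly varying with index in $(-1,0)$ and which satisfy $j\nu(j)=O(\nu(j,\infty))$. It gives $q_j\sim c/(j\nu(j,\infty))$. Thus $q_j$ is regularly varying of index $H-3/2$, and $Q(k)=\sum_{j\le k}q_j$ is regularly varying of index $H-1/2$.

**The reference walk.** We use a martingale decomposition, as in [HS]. Put

$$M_k=\mathbb E(V_k\mid\mathcal F_{k-1})=\sum_j\nu(j)V_{k-j},\qquad\xi_k=V_k-M_k.$$

Following the ancestral line of $k$ shows that $\mathbb E(V_k\mid\mathcal F_j)-\mathbb E(V_k\mid\mathcal F_{j-1})=q_{k-j}\xi_j$. By tail triviality,

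$$S_k=\sum_jb_{k,j}\xi_j,\qquad b_{k,j}=Q(k-j)-Q(-j).$$

In particular $\sigma^2:=\mathbb E\xi_1^2=1-\mathbb EM_1^2>0$.

Let $G_k=\sum_jb_{k,j}\zeta_j$, with $\zeta_j$ i.i.d. $N(0,\sigma^2)$. Regular variation gives $a_n^2=\sigma^2\sum_jb_{n,j}^2\sim cnQ(n)^2$. For $0\le j<k$,

$$\operatorname{Var}(G_k\mid\zeta_i,\ i\le j)=\sigma^2\sum_{0\le i<k-j}Q(i)^2\ge ca_{k-j}^2.$$

So $G$ is a Gaussian reference walk.

**Concentration of the conditional variance.** Changing $V_j$, with the earlier steps and the later parents fixed, affects $V_k$ only if the ancestral line of $k$ contains $j$. Hence

$$|\mathbb E(V_kV_l\mid\mathcal F_j)-\mathbb E(V_kV_l\mid\mathcal F_{j-1})|\le2(q_{k-j}+q_{l-j}).$$

For an interval $I$, the sum $\sum_{k\in I}M_k^2$ is a convex combination of sums $\sum_{k\in I}V_{k-i}V_{k-i'}$. Also $\sum_j(\sum_{k\in I}q_{k-j})^2=a_{|I|}^2/\sigma^2$. The Burkholder and Minkowski inequalities give, for every $p\ge2$,

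$$\Big\|\sum_{k\in I}(1-M_k^2-\sigma^2)\Big\|_{L^p(\mathbb P)}\le C_pa_{|I|}. \tag{18}$$

**The coupling.** Let $\epsilon=(1-H)/4$ and $N=\lceil n^{1+\epsilon}\rceil$. Given $\mathcal F_{-N}$, generate the later steps from an independent Brownian motion $B$ by Skorokhod embedding. That is, set $\tau_{-N}=0$, and let $\tau_k$ be the first time $t\ge\tau_{k-1}$ at which

$$B(t)-B(\tau_{k-1})\in\{-1-M_k,\ 1-M_k\}.$$

Take this increment as $\xi_k$.

Conditionally on the past, $\tau_k-\tau_{k-1}$ has mean $1-M_k^2$ and uniformly bounded moments of each order. By Burkholder's inequality and (18), with overwhelming probability,

$$\max_{|k|\le N}|\tau_k-\sigma^2(k+N)|\le N^{(1+H)/2}.$$

For $j>-N$, let the $\zeta_j$ be the successive increments of $B$ over intervals of length $\sigma^2$. Choose the remaining $\zeta_j$ independently. The Brownian maximal inequality gives, with overwhelming probability,

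$$\max_{k\le N}\Big|\sum_{-N<j\le k}(\xi_j-\zeta_j)\Big|\le N^{1/2-\epsilon}\log N.$$

For $k\le n$, the sequence $(b_{k,j})_{j>-N}$ is a difference of two monotone sequences bounded by $Q(2N)$. Summation by parts bounds the contribution of $j>-N$ to $S_k-G_k$ by $N^{H-\epsilon+o(1)}$. This is a smaller power of $n$ than $n^H$, since $(1+\epsilon)(H-\epsilon)<H$.

For the remote past,

$$\sum_{j\le-N}b_{k,j}^2\le n^2N^{2H-2+o(1)}=n^{2H-2\epsilon(1-H)+o(1)}.$$

Apply Azuma's inequality to the $\xi$-sum, the Gaussian tail bound to the $\zeta$-sum, and a union bound over $k\le n$. This proves (3) for every $\beta$.

**The constant.** The event that vertex $1$ has no child has probability $\prod_j(1-\nu(j))>0$ and is independent of $\mathcal F_0$. On this event, the steps $(V_k)_{k\ne1}$ are determined by $\mathcal F_0$ and $(J_k)_{k\ge2}$. Given those variables, $V_1=\pm1$ with probabilities $(1\pm M_1)/2$. Since $\sigma>0$, we have $\mathbb P(|M_1|<1)>0$. So $V_1$ is not a function of the other steps, and Proposition 7(b) gives $\kappa=1$.

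### 8.2 Functions of fractional Gaussian noise

We prove a version of Taqqu's reduction principle [Ta] with all moments. For $H>1/2$, the spectral density of the noise $\xi$ is bounded below. So we can write $\xi_k=\eta_k+\zeta_k$, where the $\eta_k$ are i.i.d. nondegenerate centered Gaussians and $\zeta$ is an independent stationary Gaussian sequence.

Let $F(z)=\mathbb Ef(z+\eta_1)$ and $c_1=\mathbb E\xi_1f(\xi_1)$. Then $F$ has bounded derivatives, $\mathbb EF(\zeta_1)=0$ and $\mathbb EF'(\zeta_1)=c_1$. Write

$$S_k-c_1B_H(k)=\sum_{i=1}^k\big(f(\xi_i)-F(\zeta_i)-c_1\eta_i\big)+A_k,\qquad A_k=\sum_{i=1}^k\big(F(\zeta_i)-c_1\zeta_i\big).$$

Given $\zeta$, the first sum has independent centered terms with bounded moments. It is therefore $O(\sqrt k)$ in every $L^p$.

In standard Gaussian coordinates, both $A_k$ and its gradient have mean zero. The Gaussian Poincaré inequality [Ps] states that $\mathbb E\|A-\mathbb EA\|^p\le C_p\mathbb E\|\nabla A\|_{HS}^p$ for smooth Hilbert-valued $A$ and $p\ge2$. Applying it twice, and using that $F''$ is bounded, gives

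$$\|A_k\|_{L^p(\mathbb P)}\le C_p\Big(\sum_{i,j=1}^k\operatorname{Cov}(\zeta_i,\zeta_j)^2\Big)^{1/2}\le C_pk^{\max(1/2,\,2H-1)+o(1)}.$$

The exponent is less than $H$. Markov's inequality and a union bound give (3) for every $\beta$, with $G=c_1B_H$. The steps are ergodic because $\xi$ is.

If $f=\operatorname{sgn}$, both values of $V_1$ have positive probability given $\zeta$ and $(\eta_k)_{k\ne1}$. So $\kappa=1$ by Proposition 7(b). ∎

## References

- [AL] M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).
- [AS] S. Armstrong, C. Smart, Quantitative stochastic homogenization of convex integral functionals, *Ann. Sci. Éc. Norm. Supér.* 49 (2016).
- [Bi] P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
- [BK] M. Bromberg, Z. Kosloff, Weak invariance principle for the local times of partial sums of Markov chains, *J. Theoret. Probab.* 27 (2014).
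- [Br] M. Bromberg, Invariance principle for local time by quasi-compactness, arXiv:1511.01746.
- [CD] S. Cohen, C. Dombry, Convergence of dependent walks in a random scenery to fBm-local time fractional stable motions, *J. Math. Kyoto Univ.* 49 (2009).
- [CS] S. Cohen, G. Samorodnitsky, Random rewards, fractional Brownian local times and stable self-similar processes, *Ann. Appl. Probab.* 16 (2006).
- [DG1] C. Dombry, N. Guillotin-Plantard, Discrete approximation of a stable self-similar stationary increments process, *Bernoulli* 15 (2009).
- [DG2] C. Dombry, N. Guillotin-Plantard, A functional approach for random walks in random sceneries, *Electron. J. Probab.* 14 (2009).
- [Do] R. A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997).
- [F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
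- [HS] A. Hammond, S. Sheffield, Power law Pólya's urn and fractional Brownian motion, *Probab. Theory Related Fields* 157 (2013).
- [J] P. Jeganathan, Convergence of functionals of sums of r.v.s to local times of fractional stable motions, *Ann. Probab.* 32 (2004).
- [JM] P. Jung, G. Markowsky, Random walks at random times, arXiv:1105.3130.
- [KS] H. Kesten, F. Spitzer, A limit theorem related to a new class of self similar processes, *Z. Wahrsch. Verw. Gebiete* 50 (1979).
- [Pi] L. D. Pitt, Local times for Gaussian vector fields, *Indiana Univ. Math. J.* 27 (1978).
- [Ps] G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206 (1986).
- [Ta] M. S. Taqqu, Weak convergence to fractional Brownian motion and to the Rosenblatt process, *Z. Wahrsch. Verw. Gebiete* 31 (1975).
- [Tr] Ł. Treszczotko, Infinite variance $H$-sssi processes as limits of particle systems, arXiv:1709.07644.
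- [Wa] W. Wang, Weak convergence to fractional Brownian motion in Brownian scenery, *Probab. Theory Related Fields* 126 (2003).
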